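# Secure Function Computation on a Given Communication Graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider users at the vertices of a graph who compute deterministic functions of their inputs by interacting over its edges. No single honest-but-curious user should learn more than its own input and output reveal. For every graph, we characterize the functions computable with perfect security by a condition that can be checked in polynomial time. This settles the problem left open by Bläser et al. and Beimel. For asymptotic security, we classify all graphs by a parameter that we call depth. At depth at most one, asymptotic and perfect security coincide. At depth two they differ, and feasibility is characterized by a finite linear program. On every graph of depth at least three, including the path with four users, feasibility is undecidable, so it has no computable single-letter characterization.

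## I. Introduction

Ben-Or, Goldwasser and Wigderson [1] and Chaum, Crépeau and Damgård [2] showed that three or more users with pairwise private links can compute any function with privacy against each single user. Two users cannot, and Beaver [3] and Kushilevitz [4] determined which deterministic functions they can compute. Between these cases lie the networks in which only some links are present. If the graph is 2-connected, the missing links can be simulated [5]. If it has a cut vertex, one user sees all the traffic between two parts of the network, and the answer depends on the function.

Bläser et al. [6] studied graphs that are not 2-connected for a restricted class of functions. Beimel [7] characterized the computable functions for graphs with one cut vertex and no leaves. He reduced the general problem to trees, for which he gave some necessary and some sufficient conditions. Narayanan and Prabhakaran [8] determined the graphs on which a set of users can compute *all* functions.

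Data, Kurri, Ravi and Prabhakaran [9] considered *asymptotic* security, where many instances are computed together and only the rate of leakage must vanish. For two users and a fixed number of rounds, they gave a single-letter characterization and showed that asymptotic and perfect security are equally feasible. For two users and deterministic functions, a small statistical error does not help even with unboundedly many rounds [10], [11]. Randomized two-user functions were later studied by Basu et al. [12], [13]. Data et al. raise two problems about networks: to characterize the functions securely computable on a given graph, and to find a single-letter characterization of asymptotic feasibility for three or more terminals.

We address both problems for deterministic functions and privacy against single users. Our results are the following.

- On every graph, a function is perfectly securely computable exactly when a greedy exchange of common information delivers all outputs (Theorem 1). The same condition governs asymptotic security with a bounded number of messages.
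- With unboundedly many messages, asymptotic and perfect security coincide exactly on graphs of depth at most one (Theorem 2). They differ already for three users holding one bit each (Example 1).
- On graphs of depth at most two, asymptotic feasibility is characterized by a linear program (Theorem 3).
- On each of the remaining graphs, asymptotic feasibility is undecidable (Theorem 2).

Several tools come from earlier work. The passage to a tree is Beimel's [7]. Random schedules that hide the order of events are due to Jakobsen [14] and Jakobsen, Sørensen and Conitzer [15]. The conditioning in Lemma 2 and the Hellinger inequality in Lemma 3 follow Bar-Yossef et al. [16]. The undecidability proof uses the bimartingales of Aumann and Hart [17], whose geometry underlies [12], and a locality principle for directionally convex hulls [18], [19]. Encoding Post's problem by affine contractions goes back to Dube [20].

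Section II gives the model. Sections III and IV treat perfect and asymptotic security, and Section V discusses open questions. The longer proofs are in the appendices.

## II. Problem Formulation and Definitions

Let $G$ be a connected graph whose vertices are users. User $v$ has an input $x_v$ in a finite set $\mathcal X_v$ and wants $f_v(x)$, where $x\in\mathcal X=\prod_v\mathcal X_v$. The function $f=(f_v)_v$ is given by its table. Write $x\sim_v x'$ if $x_v=x'_v$ and $f_v(x)=f_v(x')$.

**Definition 1.** A *protocol* with $r$ messages has a fixed list of $r$ directed edges. At step $t$, the tail of the $t$-th edge sends its head a symbol from a finite alphabet. The *view* $\Pi_v$ of $v$ consists of its input and the messages on its edges. Messages and outputs are randomized functions of the current view.

This is the usual synchronous model, with silence represented by a blank symbol. Private coins are omitted from the view because, given the view, they are independent of the other inputs. We write $\Delta_{x,x'}(Y)$ for the total variation distance between the laws of $Y$ on inputs $x$ and $x'$.

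**Definition 2.** A protocol is *$\epsilon$-secure* if, on every input, each output is wrong with probability at most $\epsilon$, and $\Delta_{x,x'}(\Pi_v)\le\epsilon$ whenever $x\sim_v x'$. A function is *perfectly securely computable* if it has a $0$-secure protocol.

**Definition 3.** Let $X^n$ be i.i.d. with a law $q$ of full support on $\mathcal X$, and let $C_{v,i}=(X_{v,i},f_v(X_i))$. The function is *asymptotically securely computable* if, for every $\epsilon>0$, there are an $n$ and a protocol computing all $n$ instances with error probability at most $\epsilon$ such that
$$I(\Pi_v;X^n\mid C_v^n)\le n\epsilon\quad\text{for every user }v.$$

**Definition 4.** The tree $T(G)$ is obtained as follows. For each maximal 2-connected subgraph (block) with at least three vertices, delete its edges and join its vertices to a new *trusted node*. Trusted nodes have no input, no output and no privacy constraint.

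A *gate* is an edge of $T(G)$ between two users, or a two-edge path whose middle node is a user. The *depth* $d(G)$ is the largest number of edge-disjoint gates on one path of $T(G)$.

A 2-connected graph has depth $0$, a star with at least two leaves has depth $2$, and a path with $k$ users has depth $k-1$. The next two lemmas are proved in Appendix A.

**Lemma 1.** An $\epsilon$-secure protocol on $G$ with $r$ messages yields one on $T(G)$ with at most $2r$ messages. An $\epsilon$-secure protocol on $T(G)$ yields an $\epsilon'$-secure protocol on $G$ for every $\epsilon'>\epsilon$, and also for $\epsilon'=\epsilon$ if it is deterministic.

**Lemma 2.** A function is asymptotically securely computable if and only if it has an $\epsilon$-secure protocol for every $\epsilon>0$. This remains true if both sides are restricted to $r$ messages.

In particular, the choice of $q$ is irrelevant.

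We shall often use the following factorization. Remove an edge from a tree, let $W$ be one side, and write $x=(x_W,x_{-W})$. The transcript $\tau$ of that edge up to any time satisfies
$$P(\tau\mid x)=a_\tau(x_W)\,b_\tau(x_{-W}).\tag{1}$$
Here $a_\tau$ is the product of the conditional probabilities of the messages leaving $W$, given the earlier part of $\tau$. To see this, group the factors in the probability of an execution by the side of the sender, and sum over the internal messages.

The same grouping gives two more facts. First, given $\tau$, the two sides have independent histories, and the law of each depends only on $\tau$ and that side's inputs. Hence
$$\Delta_{x,x'}(\text{all views in }W)=\Delta_{x,x'}(\tau)\quad\text{if }x_W=x'_W.\tag{2}$$
Second, if several disjoint sides are cut off, their inputs enter the law of the remaining messages, including those on the cut edges, only through the product of their factors $a$.

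## III. Feasibility with Perfect Security

For partitions $P,Q$ of $\mathcal X$, let $P\vee Q$ be their common refinement. Let $P\wedge Q$ be their finest common coarsening, which is their common part in the sense of Gács and Körner [21]. Let $\mathcal I_v$ be the partition defined by $\sim_v$ if $v$ is a user, and the partition into singletons if $v$ is trusted.

Start with $K_v$ equal to the partition by the value of $x_v$. For adjacent nodes $u,v$ of $T(G)$, in any order, apply
$$K_v\leftarrow K_v\vee(K_u\wedge\mathcal I_v)\tag{3}$$
until nothing changes. Each $K_v$ changes at most $|\mathcal X|$ times, so this takes polynomial time.

**Theorem 1.** *(i) A function is perfectly securely computable on $G$ if and only if the final partitions satisfy $K_v=\mathcal I_v$ for every user $v$.*

*(ii) If this condition fails, every $\epsilon$-secure protocol with $r$ messages has $\epsilon\ge\frac12(2|\mathcal X|+1)^{-2r}$.*

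**Remark 1.** By Lemma 2, asymptotic security with a fixed number of messages is equivalent to perfect security on every graph. For deterministic functions and inputs of full support, this extends [9, Theorem 1(i)].

**Remark 2.** When $G$ is a tree, the protocol below is deterministic, and each view is a function of that user's input and output. It is therefore private against every coalition. So on trees, Theorem 1 characterizes perfect security for every collusion threshold.

*Proof of Theorem 1.* Suppose the condition holds. For each update (3), let $u$ send $v$ the class of $x$ in $K_u\wedge\mathcal I_v$. By induction, every node $v$ knows the class of $x$ in the current $K_v$, and $K_v$ is coarser than $\mathcal I_v$. Thus the messages that $v$ sends and receives are determined by its class in $\mathcal I_v$, and at the end it knows its output. Lemma 1 transfers this protocol to $G$.

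It remains to prove (ii). Take an $\epsilon$-secure protocol on $T(G)$ with $2r$ messages, and let $K_v$ denote the final partitions. Let $D_t$ be the maximum of $\Delta_{x,x'}(\Pi_v)$ after $t$ steps, over all nodes $v$ and all $x,x'$ in one class of $K_v$. Then $D_0=0$.

Suppose that next $u$ sends $M$ to $v$, and let $\tau$ be the earlier transcript of their edge. Distances between views of $u$ do not increase. Hence $\Delta_{x,x'}(\tau,M)\le D_t$ within classes of $K_u$. By privacy, $\Delta_{x,x'}(\tau,M)\le\epsilon$ within classes of $\mathcal I_v$.

Since (3) changes nothing, any two inputs in a class of $K_v$ are joined by a chain of at most $|\mathcal X|$ pairs of these two kinds. For such inputs,
$$\Delta_{x,x'}(\tau,M)\le|\mathcal X|(D_t+\epsilon).$$
Given the input and $\tau$, the message $M$ is independent of the earlier view $\Pi_v$. Therefore
$$\begin{aligned}\Delta_{x,x'}(\Pi_v,M)&\le\Delta_{x,x'}(\Pi_v)+\mathbb E_x\big\|P_{M|\tau,x}-P_{M|\tau,x'}\big\|_{\rm TV}\\&\le D_t+2\Delta_{x,x'}(\tau,M).\end{aligned}$$
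So $D_{t+1}\le D_t+2|\mathcal X|(D_t+\epsilon)$, which gives
$$D_t+\epsilon\le(2|\mathcal X|+1)^t\epsilon.\tag{4}$$
If $K_v\ne\mathcal I_v$, some class of $K_v$ contains inputs with different values of $f_v$. Correctness then forces $D_{2r}\ge1-2\epsilon$, and (ii) follows. ∎

## IV. Feasibility with Asymptotic Security

**Theorem 2.** *Fix a connected graph $G$.*

*(i) If $d(G)\le1$, every asymptotically securely computable function is perfectly securely computable.*

*(ii) If $d(G)\ge2$, some function is asymptotically but not perfectly securely computable.*

*(iii) If $d(G)\le2$, it is decidable whether a given function is asymptotically securely computable on $G$. If $d(G)\ge3$, it is undecidable.*

**Remark 3.** Consider any condition asking for auxiliary random variables, with computable bounds on their number and alphabets, that satisfy given Markov chains and marginal constraints. Theorem 1 of [9] has this form. Such a condition is a sentence about the reals and is decidable by Tarski's theorem. Hence no such condition characterizes feasibility on any graph of depth at least three. Among trees, only stars have a decidable feasibility problem.

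### A. The role of interaction: an example

**Example 1.** On the path $A-B-C$, the inputs are $a\in\{0,1\}$, $m\in\{1,2\}$ and $c\in\{0,1\}$. If $m=1$, user $B$ is to read $a$, and to read $c$ as well if $a=1$. If $m=2$, it is to read $c$, and to read $a$ as well if $c=1$. Its output is the list of bits read. Each leaf learns whether its own bit was read.

We have $(0,2,0)\sim_B(1,2,0)$ and $(a,1,1)\sim_A(a,2,1)$. So the initial partitions make $K_A\wedge\mathcal I_B$ and $K_B\wedge\mathcal I_A$ trivial. The same holds on the other edge. Rule (3) makes no progress, and perfect security is impossible.

Now let $B$ choose $t$ uniformly from $[1:s]$, make its first read in time slot $t$, and make its second read, if any, in slot $t+1$. A leaf can distinguish being first from being second only with advantage $1/s$. This protocol is $1/s$-secure. The same timing obstruction appears for games in [15, Figure 1].

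### B. Graphs of depth at most two

Merge into each trusted node the users that are leaves attached to it. The node takes over their inputs and outputs, which does not affect feasibility. We show in Appendix C that, when $d(G)\le2$, the resulting tree has a root with the following property.

The *core* consists of the root, together with its neighbours if the root is trusted. Every component $W$ of the rest, called a *branch*, consists of a *head* $w$ adjacent to a core user, and possibly some trusted leaves attached to $w$.

Suppose the head is promised that $x_{-W}$ lies in a set $R$. We describe what it may safely learn from its leaves $l$. A *box* is a set $\{x_w\}\times\prod_l C_l$ with $C_l\subseteq\mathcal X_l$. An *$R$-chain* is a sequence of boxes such that:

- it starts at some $\{x_w\}\times\prod_l\mathcal X_l$ and shrinks one factor at a time;
- whenever $x\sim_w x'$ and $x_{-W},x'_{-W}\in R$, each box contains both or neither of $x_W,x'_W$.

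Write $x_W\equiv_R x'_W$ if no box of any $R$-chain separates them. For a branch without leaves, $\equiv_R$ is equality.

For fixed core inputs, a *strategy* is a decision tree. Each internal vertex is a query $(W,R,\mathcal P)$, where $\mathcal P$ splits the values of $x_W$ consistent with earlier answers into at least two parts. The answer is the part containing $x_W$. Each terminal vertex names a final set $R_W$ for every branch. The queries, answers and final sets form the *record*.

A strategy is *valid* if the following hold for every $x$ with the given core inputs.

- **(V1)** Every set $R$ named for $W$ contains $x_{-W}$. The answer to $(W,R,\mathcal P)$ contains the $\equiv_R$-class of $x_W$.
- **(V2)** The core inputs and the answers determine the output of every core node.
- **(V3)** For $u\in W$, we have $f_u(x')=f_u(x)$ whenever $x'_u=x_u$, $x'_W\equiv_{R_W}x_W$ and $x'_{-W}\in R_W$.

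A head *sees* the subsequence of the record that concerns its branch. A core user sees the subsequence that concerns the branches attached to it.

**Theorem 3.** *Let $d(G)\le2$. A function is asymptotically securely computable if and only if there are distributions on valid strategies, one for each value of the core inputs, such that the subsequence seen by each user $v$ has the same law on $x$ and $x'$ whenever $x\sim_v x'$.*

There are finitely many strategies, so this is a finite linear program.

*Proof sketch of Theorems 2 and 3.* For sufficiency in Theorem 3, the root runs a strategy on a random schedule. For necessity, we follow the likelihoods in (1) and write down a query whenever they begin to separate two inputs. This gives a record of bounded length however long the protocol is (Appendices B and C). At depth one, a deterministic schedule suffices.

Example 1 transfers to any graph with two gates in a row (Appendix D). With three gates, the order constraints at the outer gates force each of two inner parties to work from a single privately chosen input bit. Their conversation must then steer a bimartingale to a prescribed finite set (Appendix F), and this encodes the infinite Post correspondence problem (Appendix E). ∎

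## V. Discussion

We characterized perfect security against single users on every graph, and determined the graphs on which asymptotic security has a computable characterization. On the other graphs, asymptotic feasibility is undecidable even though perfect feasibility is decidable in polynomial time.

Our positive results do not cover randomized functions or, apart from Remark 2, coalitions. The asymptotic results assume inputs of full support. We have not studied communication rates, and the schedules used for Theorem 3 can be very long. It would be interesting to know how the number of messages must grow with $1/\epsilon$ at depth two.

## Appendix A: Proofs of Lemmas 1 and 2

*Proof of Lemma 1.* Routing the messages inside each block through its trusted node leaves the users' views unchanged.

For the other direction, approximate the randomness of each trusted node by finitely many fair bits. Realize these bits as the XOR of strings chosen by the members of its block. Each message of the trusted node is then a deterministic function of data held by the members.

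On a 2-connected graph with at least three vertices, every such function can be computed with perfect privacy against single users: use [1], [2], and send each message as two additive shares along internally disjoint paths [5]. By composition, each user's new view is obtained from its old view by a channel that does not depend on the other inputs. ∎

*Proof of Lemma 2.* Running a sufficiently secure protocol on each coordinate satisfies Definition 3, by continuity of conditional entropy on the finite set $\mathcal X$.

Conversely, write $q=\gamma\cdot\text{uniform}+(1-\gamma)q'$ with $0<\gamma<1$. Independently for each $i$, with probability $\gamma$ let $J_i=*$ and let $X_i$ be uniform. Otherwise let $J_i=X_i\sim q'$. The coordinates are independent given $J^n$, and $J^n-X^n-\Pi_v$ is a Markov chain. Hence
$$\sum_iI(\Pi_v;X_i\mid C_{v,i},J^n)\le I(\Pi_v;X^n\mid C_v^n,J^n)\le n\epsilon.$$
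By averaging, there are an $i$ and a value $j^n$ with $j_i=*$ such that, given $J^n=j^n$, the error probability and all users' leakage terms for coordinate $i$ are $O(\epsilon/\gamma)$.

Now let the users put their real inputs in coordinate $i$, sample the other starred coordinates privately, and fix the rest according to $j^n$. This gives a one-shot protocol with the same number of messages. Pinsker's inequality shows that it is $o(1)$-secure as $\epsilon\to0$. ∎

## Appendix B: Likelihood Classes and Schedules

We consider sequences of tree protocols with $\epsilon\to0$. Constants in $O(\cdot)$ depend only on the tree and the input alphabets. "With high probability" (w.h.p.) means with probability $1-o(1)$.

We may assume that every message is a bit whose conditional probabilities lie in $[\frac12-\epsilon,\frac12+\epsilon]$. To arrange this, encode messages in binary, send each bit as many very noisy copies, and decode by majority. Except with probability $\epsilon$, this only passes the views through a fixed channel, so the error remains $O(\epsilon)$.

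For a side $W$, write $a_t,b_t$ for the factors in (1) at time $t$. Fix a *tolerance* $\eta$ with $\epsilon\le\eta\le1$. Join $x_W$ and $x'_W$ at time $t$ if
$$|\ln a_s(x_W)-\ln a_s(x'_W)|\le\eta\quad\text{for all }s\le t.$$
The connected components partition $\mathcal X_W$. This partition is determined by the edge transcript. It only gets finer, and it changes only when a bit leaves $W$. Let $S_t$ be the *class* containing the true $x_W$.

**Lemma 3.**

(a) On $S_{t-1}$, and hence on $S_t$, the function $a_t$ varies by a factor $e^{O(\eta)}$.

(b) If two laws of a stopped transcript are within distance $\delta$, their likelihood ratio leaves $[e^{-\eta},e^\eta]$ by the stopping time with probability $O(\delta/\eta)$.

(c) If the edge transcript satisfies $\Delta_{x,x'}(\tau)\le\epsilon$, then on input $x$, with probability $1-O(\sqrt\epsilon/\eta)$, we have $x'_W\in S_t$ for all $t$.

*Proof.* (a) Paths within a component have bounded length, and one bit changes each ratio by a factor $e^{O(\epsilon)}$.

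(b) The event of first leaving upwards has probabilities $p,p'$ under the two laws with $e^\eta p\le p'\le p+\delta$. The downward case is similar.

(c) Write $x=(x_W,y)$ and $x'=(x'_W,y')$, with factors $a,b$ and $a',b'$. Then
$$\sum_\tau\sqrt{aa'}\,b+\sum_\tau\sqrt{aa'}\,b'\ge2\sum_\tau\sqrt{aba'b'}\ge2-2\epsilon.$$
Each sum on the left is a Hellinger affinity, so it is at most $1$. Thus the transcripts on $(x_W,y)$ and $(x'_W,y)$ are within distance $O(\sqrt\epsilon)$. Their likelihood ratio is $a_t(x'_W)/a_t(x_W)$. Apply (b). ∎

**Lemma 4** ([14]; see [15, Section 4]). For every $M$ and $\epsilon>0$, there are bounded random positive integers $t_1<\dots<t_M$ such that any two subsequences of the same length have laws within distance $\epsilon$.

To use this lemma, we divide a protocol into identical *slots*, each long enough for one action. Unused messages are blank.

## Appendix C: Proofs of Theorem 3 and Theorem 2(i)

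### The root

Assume that $G$ is not 2-connected, since otherwise every function is computable and the merged tree is a single node. Delete the trusted leaves of the merged tree to obtain $T'$. All leaves of $T'$ are users. The edge of $T'$ at a leaf is either a gate or forms a gate with a deleted edge.

Consider a longest path in $T'$. If it has at most one edge, take any node of $T'$ as the root. Otherwise its end edges give two edge-disjoint gates, so its remaining edges contain no gate. They therefore form a single node, a user–trusted edge, or a user–trusted–user path. Take as root the single node in the first case and the trusted node in the others. All nodes of $T'$ outside the core are then leaves of $T'$, as required.

In particular, if $d(G)\le1$, then $T'$ has at most one edge. The root is then a user, and at most one head is a user.

### Sufficiency

The root collects the core inputs and draws a strategy. It makes its $k$-th query in slot $t_k$ of a schedule from Lemma 4.

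On receiving $(W,R,\mathcal P)$, the head goes through all $R$-chains for its input in a fixed order. Along each chain it asks its leaves whether $x_W$ lies in the next box, until the answer is no. It thereby learns the $\equiv_R$-class of $x_W$, and it can answer the query by (V1).

In a fixed last slot, the root sends out the core outputs and the final sets. Each head determines its $\equiv_{R_W}$-class and passes it, with $R_W$, to its leaves. By (V2) and (V3), all outputs are correct.

By (V1) and the definition of a chain, the exchanges between $w$ and its leaves are identical on $\sim_w$-equivalent inputs that produce the same subsequence. The rest of a user's view consists of its input, its output, its subsequence, and the corresponding times. By Lemma 4, the protocol is $\epsilon$-secure.

If $d(G)\le1$, use a deterministic schedule instead. Let $M$ exceed the number of queries. Put the $k$-th query to the only user head in slot $kM$, and every other query in the next free slot. The times that each user observes are then determined by its subsequence, so security is perfect. By (4), the condition of Theorem 1 holds. Thus Theorem 2(i) follows once necessity is proved.

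### Necessity

Take $\epsilon$-secure protocols with $\epsilon\to0$, and set $\eta=\epsilon^{1/20}$. For each branch, let $S_t$ be its class with tolerance $\eta$, and put
$$R_t=\{y:\ b_s(y)\ge\eta\max_{y'}b_s(y')\text{ for all }s\le t\}.$$
Whenever $S_{t-1}$ breaks up at time $t$, write down the query consisting of $W$, $R_t$ and the resulting partition of $S_{t-1}$, with answer $S_t$. At the end, write down the last set $R_t$ of each branch. There are finitely many possible records. Pass to a subsequence along which the law of the record converges for every input.

*Step 1: the limit comes from strategies.* Fix the core inputs, a partial record $h$, and a next action $\alpha$, which is a query or a list of final sets. For all inputs consistent with the answers in $h$, the event that the record begins with $(h,\alpha)$ is the same set of transcript prefixes on the branch edges. By the factorization and Lemma 3(a), its probabilities on two such inputs differ by a factor $e^{O(\eta)}$.

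The limiting probability $p(h,\alpha)$ is therefore the same for all these inputs. Choosing $\alpha$ independently at each $h$, with probability proportional to $p(h,\alpha)$, gives a random strategy with the limiting law.

*Step 2: privacy.* The subsequence seen by $v$ is determined by its transcripts and the classes of the relevant branches. If $x\sim_v x'$, Lemma 3(c) shows that these classes are w.h.p. the same for $x$ and $x'$ at all times. The transcripts have laws within $\epsilon$, so the limiting laws agree.

*Step 3: validity.* It suffices to show that the record satisfies (V1)–(V3) w.h.p. on every input $x$.

Let $x'$ have the same core inputs as $x$ but a different core output. On executions whose answers are consistent with $x'$, the likelihoods of the core's views on $x$ and $x'$ are comparable. The output is wrong for one of the two inputs, so these executions have probability $O(\epsilon)$. This gives (V2).

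Fix a branch and write $x=(x_W,y)$. Each $b_t(y')/b_t(y)$ is a nonnegative martingale of mean one. Hence $y\in R_t$ for all $t$, except with probability $O(\eta)$.

For each leaf $l$ of the branch, let $S^l_t$ be the class of its own edge with the smaller tolerance $\eta^2$. Put $B_t=\{x_w\}\times\prod_lS^l_t$. For the view of $w$ at time $t$, the factorization gives
$$P(\Pi_w\mid x')\ge\tfrac\eta2\,P(\Pi_w\mid x)\quad\text{for all }x'\in B_t\times R_t.\tag{5}$$

Fix $x'\sim_w x''$, and consider the first time at which $x'\in B_t\times R_t$ but $x''_W\notin B_t$. By (5) and Lemma 3(c) applied on input $x'$, such a time exists with probability $O(\sqrt\epsilon/\eta^3)=O(\eta^7)$. Outside these finitely many events, $(B_s)_{s\le t}$ is an $R_t$-chain for every $t$. Consequently,
$$B_t\text{ contains the }\equiv_{R_t}\text{-class of }x_W\text{ for all }t.\tag{6}$$
The output of $u\in W$ is generated from $x_u$ and messages seen by $w$. So (5), (6) and correctness show that (V3) fails with probability $O(\epsilon/\eta+\eta^7)$.

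Finally, fix $x'_W$ with $x'_w=x_w$. Stop at the first time $\kappa$ with $x'_W\not\equiv_{R_\kappa}x_W$, or at the end if there is none. A step that changes $R_t$ does not change $B_t$, so (6) gives $x'_W\in B_\kappa$.

The stopped views of $w$ on $(x_W,y)$ and $(x'_W,y)$ therefore have likelihood ratio $e^{O(\eta^2)}$, except with probability $O(\eta^7)$. Their distance is $O(\eta^2)$. Apply Lemma 3(b) to the stopped transcript of the branch edge. It gives $x'_W\in S_\kappa$ except with probability $O(\eta)$. This completes the proof of (V1). ∎

## Appendix D: Line Problems and Proof of Theorem 2(ii)

A *line problem* of length $k$ has machines $M_0,\dots,M_k$ on a path, each with a finite input set. Each link has a list of *hidden* pairs and a list of *revealed* pairs of joint inputs. Every pair agrees on all inputs on one side of its link.

The problem is *solvable* if, for every $\epsilon>0$, some protocol makes the distance between link transcripts at most $\epsilon$ on hidden pairs and at least $1-\epsilon$ on revealed pairs. It is *exactly solvable* if $\epsilon=0$ is possible.

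**Lemma 5.** Let $d(G)\ge k$. From a line problem of length $k$ one can compute a finite list of functions on $G$ with two properties. The problem is solvable if and only if some listed function is asymptotically securely computable. If some listed function is perfectly securely computable, the problem is exactly solvable.

*Proof.* Take a path of $T(G)$ with $k$ edge-disjoint gates. Let $p_0$ be the first node of the first gate and $p_j$ the last node of the $j$-th gate. Give the input of $M_j$ to $p_j$. If $p_j$ is trusted, give it instead to a neighbour off the path, which exists because trusted nodes have degree at least three. All other users have no input.

Assign each pair of link $j$ to a user in gate $j$. For a two-edge gate, use its middle user. For a one-edge gate, use the endpoint on the side where the pair agrees. List all $f$, with each $f_v$ taking values in $[1:|\mathcal X|]$, such that $f_v$ agrees on the hidden pairs assigned to $v$ and differs on the revealed ones.

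Given a secure protocol for a listed function, cut one edge of each gate and let $M_j$ simulate the component containing $p_j$. At a one-edge gate, (2) identifies the distance between link transcripts with the distance between the assigned user's views. At a two-edge gate, let the machine simulating the middle user append that user's view to the link. The link transcript is then equivalent to that view. This solves the problem, and solves it exactly if the protocol is perfect.

Conversely, run solutions with $\epsilon\to0$ on $T(G)$, placing $M_j$ at $p_j$ and letting intermediate nodes forward messages. On each pair, the distance between the assigned user's views again equals the distance between link transcripts. Pass to a subsequence along which all $\Delta_{x,x'}(\Pi_v)$ converge. Having limit zero is an equivalence relation for each $v$. Let $f_v(x)$ be the class of $x$. This $f$ is on the list.

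Repeat the protocol independently $\rho$ times. Inequivalent inputs give views at distance bounded away from zero, so pairwise tests recover $f_v(x)$ with error tending to zero as $\rho\to\infty$. For fixed $\rho$, the privacy error tends to zero along the subsequence. Lemmas 1 and 2 finish the proof. ∎

*Proof of Theorem 2(ii).* Write Example 1 as a line problem. The left link hides the pairs among $(a,1,0),(a,1,1),(a,2,1)$ for each $a$, and the pair $(0,2,0),(1,2,0)$. The right link hides their mirror images. The left link reveals the pair $(0,1,0),(1,1,0)$.

The protocol of Example 1 solves this problem. The hidden pairs generate $\sim_A,\sim_B,\sim_C$, so by (2) an exact solution would be perfectly private. Inequality (4) uses only privacy, and it would make the law of $\Pi_B$ depend only on $m$. This contradicts the revealed pair. Now apply Lemma 5. ∎

## Appendix E: Bimartingales

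A *bimartingale* [17] is a martingale $(U_t,V_t)$ with finitely many steps and values in which, at each step, a component chosen from the past stays fixed. A point *reaches* a compact set $E$ if bimartingales starting there can make the expected final distance to $E$ arbitrarily small.

We use the undecidability of the infinite Post correspondence problem [22] (see also [23]). An instance consists of nonerasing morphisms $g_1,g_2:[1:m]^*\to\{1,2\}^*$. A solution is an infinite word $w$ with $g_1(w)=g_2(w)$.

**Lemma 6.** From an instance one can compute a finite set $E$ of pairs of rational vectors with the following property. If there is a solution, then for every $\delta>0$ some bimartingale from the origin stays in $\operatorname{conv}E$ and ends in $E$ with probability at least $1-\delta$. If there is no solution, the origin does not reach $E$.

We first prove the form of the locality principle [18], [19] that we need. A function is *biconvex* (*biaffine*) if it is convex (affine) in each component.

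**Lemma 7.** The set $H$ of points that reach $E$ is compact. Let $\Omega$ be relatively open in $H$, and let $p\in\Omega$. Then there is a finitely supported law on $Y=(\overline\Omega\setminus\Omega)\cup(\overline\Omega\cap E)$ under which every biaffine function has mean equal to its value at $p$.

*Proof.* Let $g(z)$ be the infimum of the expected final distance to $E$ over bimartingales starting at $z$. Translating bimartingales shows that $g$ is Lipschitz, and concatenating them shows that it is biconvex. It dominates every biconvex minorant of $\operatorname{dist}(\cdot,E)$. Hence $H=\{g=0\}$ is a closed subset of $\operatorname{conv}E$.

If the law does not exist, finite-dimensional separation gives a biaffine $h$ with $h(p)>0$ and $h<0$ on $Y$. Put
$$O=\{z:\operatorname{dist}(z,\Omega)<\min(1,\operatorname{dist}(z,H\setminus\Omega))\}.$$
Then $O\cap H=\Omega$ and $\partial O\cap H\subseteq Y$. By compactness, $h<Cg$ on $\partial O$ for some constant $C>0$.

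Define $F=\max(h,Cg)$ on $O$ and $F=Cg$ elsewhere. This function is Lipschitz and vanishes on $E$. It is locally biconvex, hence biconvex. So $F$ is at most a multiple of $g$, contradicting $F(p)>0=g(p)$. ∎

*Proof of Lemma 6.*

**Rules.** Consider a directed bipartite graph with left vertices $i$ and right vertices $j$, whose underlying graph is simple and has no 4-cycle. A point has components $(a,u)$ and $(b,v)$. The vectors $a$ and $b$ are indexed by the left and right vertices. Their coordinates sum to one but may be negative. The *data* are $u\in\mathbb R^2$ and $v\in\mathbb R$. A point is *at* the arc joining $i$ and $j$ if $(a,b)=(\mathbf 1_i,\mathbf 1_j)$, where $\mathbf 1_i$ is a unit vector.

A *rule* at an arc $i\to j$ consists of a number $\lambda\in(0,1)$, a uniform law $\mu$ on one or two out-neighbours of $j$, and polytopes $P\subset\mathbb R^2$ and $Q\subset\mathbb R$. Its *exit set* is given by
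$$a=\frac{\mathbf 1_i-\lambda\mu}{1-\lambda},\qquad u\in P,\qquad b=\mathbf 1_j,\qquad v\in Q.$$
The intended move changes the first component. It exits with probability $1-\lambda$ and goes to the arc $j\to i'$ with probability $\lambda\mu(i')$. Different rules at one arc use disjoint sets of out-neighbours.

The rule *with map* $\Phi(u)=t+\lambda u$ has $P=\{t/(1-\lambda)\}$ and $Q=[-1,1]$. A *free* rule has $\lambda=\frac12$, $P=[-1,1]^2$ and $Q=[-1,1]$. Rules at arcs $j\to i$ are defined with the two components exchanged.

Let $E'$ be the union of the exit sets and $E$ the set of their vertices. Let $H$ be the set of points that reach $E'$. The *slice* of an arc is the set of data of the points of $H$ at that arc.

**One step.** For nonadjacent $i,j$, the function $a_ib_j$ vanishes on $E'$. By Lemma 7 with $\Omega=H$, it vanishes on $H$. Since there is no 4-cycle, at each point of $H$ either $a$ or $b$ has a single nonzero coordinate. So $H$ is covered by the sets
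$$F_j=\{b=\mathbf 1_j,\ a\text{ is supported on the neighbours of }j\}$$
and the analogous sets $F_i$. Two of these sets meet only at an arc joining their vertices.

Let $p\in H$ be at the arc $i\to j$. Obtain $\Omega$ from $H$ by removing the sets $F$ of all vertices other than $j$ and its in-neighbours. The law of Lemma 7 is supported on

1. exit sets of rules at arcs into $j$, and points of $H$ at arcs out of $j$; and
2. exit sets of rules at arcs into in-neighbours of $j$, and points at arcs not incident to $j$.

Points of the first kind have $b_j=1$, and those of the second kind have $b_j\le0$. Since $b_j$ has mean $1$, only the first kind occurs. For any other in-neighbour $i''$ of $j$, the coordinate $a_{i''}$ is then nonnegative with mean zero. So only rules at $i\to j$ occur.

Write $(1-\lambda_r)\pi_r$ for the mass of the exit set of rule $r$. Then:

- the mean of $a_i$ gives $\sum_r\pi_r=1$;
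- the mean of $a_{i'}$ shows that an arc $j\to i'$ used by rule $r$ has mass $\pi_r\lambda_r\mu_r(i')$, and that unused arcs have none;
- the mean of $a_{i'}v$ shows that $v$ has the same conditional mean at that arc as on the exit set of $r$.

In particular, some following slice is nonempty. If all rules at $i\to j$ have maps $\Phi_r$, substituting these identities into the means of $u$, $v$ and $uv$ gives the following statement.

> $(\ast)$ The data of $p$ are the mean of an uncorrelated pair $(\Phi_rU,V)$. Here $r\sim\pi$, $i'\sim\mu_r$, and $(U,V)$ lies in the slice of $j\to i'$. Moreover, $\mathbb E[V\mid r,i']$ lies in $Q_r$ and does not depend on $i'$.

Such representations compose, because an uncorrelated pair has the same averages of biaffine functions as its mean.

**The construction.** Let $M=2m+4$. For a finite or infinite word $z$, let $\operatorname{val}(z)=\sum_nz_nM^{-n}$. For $h\in\{1,2\}$ and $k\in[1:m]$, put
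$$\lambda_{hk}=M^{-|g_h(k)|},\qquad t_{hk}=\big(2k/M,\ (-1)^h\operatorname{val}(g_h(k))\big).$$
Take the arcs $j_0\to i_0\to j_1\to i_1\to j_2$, and $j_2\to i^h\to j^h$ for $h=1,2$. For each $h$ and $k$, add a directed path of length five from $j^h$ to $i^h$ through new vertices. The rules are as follows.

- The first two arcs have free rules.
- The arc $j_1\to i_1$ has the map $v/2$, with the polytope for $u$ reduced to $[-1,1]\times\{0\}$.
- The arc $i_1\to j_2$ has the map $u/2$, with $\mu$ uniform on $\{i^1,i^2\}$.
- For each $k$, the arc $i^h\to j^h$ has a rule with map $t_{hk}+4\lambda_{hk}u$ that enters the $k$-th path. The first arc of that path has the map $(2k+4v)/M$.
- Every other arc has the halving map.

The maps around the $k$-th cycle compose to
$$\Psi_{hk}(u,v)=\big(t_{hk}+\lambda_{hk}u,\ (2k+v)/M\big).$$
For an infinite word $w$, let $p_h(w)=\lim_n\Psi_{hw_1}\cdots\Psi_{hw_n}(0)$. Its coordinate $u_2$ is $(-1)^h\operatorname{val}(g_h(w))$, and its coordinate $v$ does not depend on $h$. Both $u_1$ and $v$ increase strictly with $w$ in lexicographic order.

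Translate so that the origin is the point at $j_0\to i_0$ with zero data.

**Suppose $w$ is a solution.** Write $p_h(w)=(u^h,v^*)$. Use the two free rules to set the data to $((u^1+u^2)/4,\ v^*/4)$, sending the negatives of these values to the exits. Then $u_2=0$, so the third rule applies. The next two moves lead to $i^h\to j^h$ with data $p_h(w)$. From there, follow the cycles $w_1,w_2,\dots$. After an exit, two more moves split the point into vertices of its exit set.

This process is bounded, and its exit probability at each step is bounded away from zero. So it ends in $E$ almost surely and stays in $\operatorname{conv}E$. Truncating it gives the required bimartingales.

**Suppose the origin reaches $E$.** It then belongs to $H$. For a set $S$ of data, let $\operatorname{pc}(S)$ be the set of means of finitely supported laws on $S$ under which $u$ and $v$ are uncorrelated. This operation is idempotent and commutes with each $\Psi_{hk}$.

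Fix $h$, and let $Z$ be $\operatorname{pc}$ of the slice of $i^h\to j^h$. This set is bounded, and $(\ast)$ gives
$$Z\subseteq\operatorname{pc}\Big(\bigcup_k\Psi_{hk}Z\Big).\tag{7}$$
Taking suprema and infima in (7) shows that $u_1,v\in[0,1]$ on $Z$. For two data points, put $\Gamma=(u_1-u_1')(v-v')$. Then $\Gamma>0$ for points in different sets $\Psi_{hk}Z$.

The function $\Gamma$ is biaffine in each point. Its value at two points of $Z$ is therefore its mean under independent copies of their representing laws in (7). If $\kappa\ge0$ is the supremum of $-\Gamma$ on $Z\times Z$, this gives $\kappa\le\kappa/M^2$. Hence $\kappa=0$.

Now take the two points equal. The mean of $\Gamma$ is zero and $\Gamma\ge0$, so the representing law is supported on a single $\Psi_{hk}Z$. Thus $Z\subseteq\bigcup_k\Psi_{hk}Z$. Iterating shows that every point of $Z$ is $p_h(w)$ for some $w$.

By the one-step analysis of the two free rules, the slice of $j_1\to i_1$ is nonempty. Applying $(\ast)$ three times gives a uniform $h\in\{1,2\}$ and a random word $w$ such that $(U,V)=p_h(w)$ satisfies
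$$\mathbb EU_2=0,\qquad \mathbb E[V\mid h=1]=\mathbb E[V\mid h=2],\qquad\operatorname{Cov}(U_1,V)=0.$$
The last two equations show that the two covariances conditional on $h$ sum to zero. By strict monotonicity, each is positive unless $w$ is constant given $h$. So $w$ is constant given $h$, and by the middle equation it is the same word for both values of $h$. The first equation now gives $g_1(w)=g_2(w)$. ∎

We need the targets in a special position.

**Lemma 8.** From an instance one can compute $N\ge2$, subspaces $L,L'\subseteq\mathbb R^N$ defined by equations with coefficients in $\{0,\pm1\}$, and finitely many rational targets $(\alpha_k,\beta_k)\in L\times L'$ such that:

(a) $\|\alpha_k\|_1=1$, and every vector of $L$ supported within the support of $\alpha_k$ is a multiple of $\alpha_k$. The same holds for $\beta_k$ and $L'$. The $\beta_k$ are distinct.

(b) If the instance has a solution, bimartingales from the origin within the $\ell_1$ unit balls of $L$ and $L'$ end at a target with probability arbitrarily close to one. Otherwise the origin does not reach the set of targets.

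*Proof.* Let $p_1,\dots,p_n$ be any list of rational vectors. Define a linear map $J(u,y)$, with $y\in\mathbb R^n$, by listing for each $z\in[1:n]$ the coordinates of $u+p_zy_z$, those of $u-p_zy_z$, and $c_zy_z$. Then
$$\|J(p_z,\pm\mathbf 1_z)\|_1=2n\|p_z\|_1+c_z.$$
Choose rational $c_z>0$ to make these norms equal, and rescale them to one. The map $J$ is injective. The coordinates that vanish at $(p_z,\pm\mathbf 1_z)$ cut out exactly the line through that point.

The image of $J$ is defined by integer equations. Repeat every coordinate sufficiently often and rescale. Replacing each integer coefficient by a sum over copies, and adding equalities between copies, gives defining equations with coefficients in $\{0,\pm1\}$.

Let $E=\{(p_z,q_z)\}$ be the set from Lemma 6. Apply this construction to the $p_z$ to get $J$. Apply it to the $q_z$, listed twice with indices $(z,s)$ for $s=\pm1$, to get $J'$. For $k=(z,s,s')$ with $s,s'\in\{\pm1\}$, set
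$$\alpha_k=J(p_z,s\mathbf 1_z),\qquad\beta_k=J'(q_z,s'\mathbf 1_{(z,s)}).$$
Pad with zeros to a common length $N$, and let $L,L'$ be the images. This gives (a).

A bimartingale for $E$ lifts with $y=0$, after which two further moves choose $s$ and $s'$. Conversely, linear left inverses of $J$ and $J'$ project bimartingales for the targets to bimartingales for $E$. This gives (b). ∎

## Appendix F: Proof of Theorem 2(iii)

Decidability for $d(G)\le2$ follows from Theorem 3. For $d(G)\ge3$, by Lemma 5 it suffices to construct a line problem on $A-B-C-D$ that is solvable exactly when the Post instance has a solution.

### The line problem

Take the objects of Lemma 8. Machine $A$ holds $x_A=(\phi,e,p)$, where $\phi\in\{\pm1\}^N$, $e=(e_{i,k})$ is an array of bits indexed by coordinates and targets, and $p\in\{0,1\}^N$. Its $i$-th *group* is $(\phi_i,(e_{i,k})_k)$. Machine $D$ holds $x_D=(\psi,e',p')$ of the same form. Such an input is *good* if all entries of its two bit arrays are $1$.

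Machine $C$ has no input. Machine $B$ holds a *mode*, which is either *main*, $(A,i,\chi)$ or $(D,i,\chi)$, with $i\in[1:N]$ and $\chi\in\{\pm1\}^N$.

In each pair below, everything not mentioned is held fixed. In the main mode:

- **(M1)** On good inputs, link $BC$ hides a change of $\phi$ by a vector orthogonal to $L$, and a change of $\psi$ by a vector orthogonal to $L'$.
- **(M2)** Link $AB$ hides a flip of $e_{i,k}$, unless both $\phi_i\alpha_{k,i}>0$ and $\psi_j\beta_{k,j}>0$ for some $j$.
- **(M3)** If $e=0$, link $CD$ hides every change of $e'$.

In mode $(A,i,\chi)$:

- **(T1)** If $p'=0$, link $AB$ hides every change of the groups of $x_A$ other than the $i$-th.
- **(T2)** If $e=0$, link $CD$ hides a flip of $p'_i$.

For good $x_A$ and $x_D$:

- **(T3)** Link $AB$ hides a change of mode from main to $(A,i,\psi)$.
- **(T4)** Link $CD$ hides a change of mode from $(A,i,\psi)$ to $(A,i',\psi)$.
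- **(T5)** In mode $(A,i,\psi)$, link $CD$ reveals the change of $p'$ to $0$.

We also impose the mirror images of (T1)–(T5), with $A$ and $D$ exchanged.

### From a Post solution to a protocol

Take a bimartingale from Lemma 8(b) that misses the targets with probability at most $\delta$. We may assume that its components move alternately. To *read* a bit means to request it from $A$ or $D$. First, $B$ tells $C$ the mode.

*Main mode.* Machine $B$ announces the moves of the first component and reads at most one sign. Take $\phi$ uniform for the analysis. When the announced value is $u$, machine $B$ maintains the following invariant, conditional on the announcements: it has read $\phi_i$ and found the sign $s$ with probability $(su_i)^+$, and it has read nothing with probability $1-\|u\|_1$.

For a move from $u$ to a random $u'$, put $c_i=\mathbb E|u'_i|-|u_i|\ge0$. These numbers sum to at most $1-\|u\|_1$. If $B$ has read nothing, it now reads $\phi_i$ with probability $c_i/(1-\|u\|_1)$. The probability of state $(i,s)$ becomes
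$$(su_i)^++c_i/2=\mathbb E(su'_i)^+.$$
So $B$ can draw $u'$ given its state by Bayes' rule, preserving the invariant. Machine $C$ treats the second component in the same way, using $\psi$.

A sequence of announcements ending at $(u,v)$ has likelihood proportional to $(1+\langle u,\phi\rangle)(1+\langle v,\psi\rangle)$. Since $u\in L$ and $v\in L'$, this is as (M1) requires.

At target $k$, the signs that were read satisfy $\phi_i\alpha_{k,i}>0$ and $\psi_j\beta_{k,j}>0$. Then $B$ reads $e_{i,k}$ and reports its value to $C$. If the value is $1$, then $C$ reads $e'_{j,k}$. Conditions (M1)–(M3) hold exactly. On each input, a target is missed with probability $O(\delta)$.

*Mode $(A,i,\chi)$.* Machine $B$ runs the main protocol with $A$, simulating $C$ and $D$ on the good input with signs $\chi$. Suppose the simulation asks to read $\phi_l$.

- If $l\ne i$, then $B$ first has $C$ read $p'_l$, and continues only if this bit is $1$.
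- If $l=i$, then $B$ continues at once. If it later reads some $e_{i,k}=1$, it has $C$ read $p'_i$.

Conditions (T1) and (T2) hold exactly. On good inputs with $\chi=\psi$, the reads at $A$ have the same law as in the main mode. Except with probability $O(\delta)$, machine $D$ sees a single read of $p'_l$, and the law of $l$ does not depend on $i$. Modes $(D,i,\chi)$ are symmetric.

Finally, $B$ draws a schedule from Lemma 4 and shares it with $C$. Successive opportunities to read use its successive slots. Then (T3)–(T5) hold with error $O(\delta+\epsilon)$, so the problem is solvable.

### From protocols to a Post solution

Take solutions with $\epsilon\to0$. Let $S^A_t$ and $S^D_t$ be the classes of $x_A$ and $x_D$, with tolerance $\eta=\epsilon^{1/4}$. W.h.p. the following statement and its mirror image hold at all times.

> **(S)** If $x'_A\in S^A_t$ and $x'_D\in S^D_t$, and link $AB$ hides the change from $x'_A$ to $x''_A$ given $x'_D$ and the true mode, then $x''_A\in S^A_t$.

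Indeed, fix $x'_A,x'_D,x''_A$ and stop at the first violation. By Lemma 3(a), these executions have comparable probabilities on the true input and on $(x'_A,x'_D)$. On the latter input they have probability $o(1)$, by Lemma 3(c).

**Step 1: one group is read first.** Let $t_A$ be the first time at which $S^A_t$ contains no input with $e=0$. Let $\mathcal E_i$ be the event that $t_A$ exists and $S^A_{t_A}$ is closed under changes of all groups other than the $i$-th. These events are disjoint, since closure for two different indices would put an input with $e=0$ in the class.

Fix good inputs and the mode $(A,i,\psi)$. By (T5) and Lemma 3(a), w.h.p. there is a first time $s$ at which $S^D_s$ omits an input differing from $x_D$ only in $p'$. Let $l$ be the least index such that $S^D_s$ is not closed under flipping $p'_l$. By (T4), the law of $l$ is the same for all $i$, up to $o(1)$.

Suppose $l=i$. By (T2) and (S), the class $S^A_s$ contains no input with $e=0$. Step $s$ is on link $CD$, so $t_A<s$. At time $t_A$, the class of $D$ therefore still contains an input with $p'=0$. By (T1) and (S), the event $\mathcal E_i$ occurs.

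Thus $P(\mathcal E_i)\ge P(l=i)-o(1)$. The event $\mathcal E_i$ depends only on the view of $A$, so by (T3) this lower bound also holds for its probability in the main mode. Summing over $i$ shows that, in the main mode, w.h.p. $\mathcal E_{i^*}$ occurs for a unique $i^*$. The mirror argument gives $t_D$ and $j^*$.

**Step 2: the signs fit a target.** From now on, use the main mode and good inputs with $\phi,\psi$ independent and uniform. All statements in this step hold w.h.p. By (M3) and (S), we have $t_A<t_D$.

Let $\Lambda$ be the set of $k$ such that $S^A_{t_A}$ is not closed under flipping $e_{i^*,k}$. Start from any good member of this class and set the bits $e_{i^*,k}$ to zero one at a time. We must leave the class, since otherwise changing the other groups would give a member with $e=0$. So $\Lambda$ is nonempty. By (M2) and (S),
$$\text{each good member of }S^A_{t_A}\text{ has }\phi_{i^*}\alpha_{k,i^*}>0\text{ for some }k\in\Lambda.\tag{8}$$

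Also by (M2) and (S), for each $k\in\Lambda$, every member of $S^D_{t_D}\subseteq S^D_{t_A}$ has $\psi_j\beta_{k,j}>0$ for some $j$. All signs other than $\psi_{j^*}$ can be changed freely within this class. Hence its good members form a half-cube, specified by the value of $\psi_{j^*}$, and
$$\psi_{j^*}\beta_{k,j^*}>0\quad\text{for every }k\in\Lambda.\tag{9}$$

**Step 3: identifying a posterior mean.**

**Claim.** Let $Y$ and $\Theta$ be random variables satisfying the following conditions.

1. W.h.p. over $Y$, the law of $\psi$ given $Y$ is within $o(1)$ of uniform on a half-cube $\{\langle\omega,\psi\rangle=1\}$, where $\omega=\omega(Y)$ is a signed unit coordinate vector.
2. W.h.p., $\Theta$ equals a function of $Y$, and $\langle\omega,\beta_k\rangle>0$ for a label $k=k(\Theta)$.
3. The laws of $\Theta$ given two values of $\psi$ whose difference is orthogonal to $L'$ are within $o(1)$.

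Then $\mathbb E[\psi\mid\Theta]-\beta_k\to0$ in probability. The same holds for $\phi$, $\alpha_k$ and $L$.

*Proof.* The uniform law on the half-cube has density $1+\langle\omega,\psi\rangle$. With $z=\mathbb E[\omega\mid\Theta]$, the joint law of $(\Theta,\psi)$ is therefore within $o(1)$ of
$$P(\Theta)\,2^{-N}\big(1+\langle z,\psi\rangle\big).$$
In particular, $\mathbb E[\psi\mid\Theta]-z\to0$.

If $c\in\{0,\pm1\}^N$ is a defining equation of $L'$, then $2c$ is a difference of two sign vectors. So condition 3 gives $\mathbb E|\langle z,c\rangle|=o(1)$, and $z$ approaches $L'$. By condition 2, it also approaches the simplex
$$\operatorname{conv}\{\operatorname{sgn}(\beta_{k,j})\mathbf 1_j:\ \beta_{k,j}\ne0\}.$$
By Lemma 8(a), this simplex meets $L'$ only at $\beta_k$. Compactness finishes the proof. ∎

**Step 4: the bimartingale.** Let $U_t$ and $V_t$ be the means of $\phi$ and $\psi$ given the $BC$ transcript up to time $t$. By (1), they form a bimartingale starting at the origin. Let $\mathcal G_t$ be generated by $\phi$ and the transcripts of $AB$ and $BC$ up to time $t$. The factorization also gives $V_t=\mathbb E[\psi\mid\mathcal G_t]$, and $t_A$ is a stopping time for $(\mathcal G_t)$. Any stopping time that does not occur is set to the end of the protocol.

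Apply the Claim with $\Theta$ generating $\mathcal G_{t_A}$, and with $Y$ consisting of $\phi$, all messages up to $t_D$, and $S^D_{t_D}$. Condition 1 follows from Step 2 and Lemma 3(a). Condition 2 follows from $t_A<t_D$ and (9), for any choice of $k\in\Lambda$. Condition 3 follows from (M1) and (2).

Using the least and the greatest element of $\Lambda$, we find that $V_{t_A}$ approaches both of the corresponding vectors $\beta_k$. The $\beta_k$ are distinct, so w.h.p. $\Lambda=\{k^*\}$, and $V_{t_A}-\beta_{k^*}\to0$.

Choose $\delta\to0$ slowly enough that $\|V_{t_A}-\beta_{k^*}\|\le\delta$ w.h.p. Let $\sigma$ be the first time at which $V_t$ is within $\delta$ of some $\beta_\zeta$. This is a stopping time for the $BC$ transcript, and $\sigma\le t_A$ w.h.p. Optional stopping gives
$$\mathbb E\big[\langle\operatorname{sgn}\beta_\zeta,V_{t_A}\rangle;\ \sigma\le t_A\big]=\mathbb E\big[\langle\operatorname{sgn}\beta_\zeta,V_\sigma\rangle;\ \sigma\le t_A\big]=1-o(1).$$
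By Lemma 8(a), $\langle\operatorname{sgn}\beta_\zeta,\beta_k\rangle<1$ for $k\ne\zeta$. Hence $k^*=\zeta$ w.h.p.

By (8), the good members of $S^A_{t_A}$ now form w.h.p. a half-cube with $\phi_{i^*}\alpha_{\zeta,i^*}>0$. Apply the Claim to $\phi$. Take $\Theta$ to be the $BC$ transcript up to $\sigma$, and let $Y$ consist of all messages up to $t_A$ together with $S^A_{t_A}$. Condition 3 is again (M1). We obtain $U_\sigma-\alpha_\zeta\to0$.

The bounded bimartingale $(U_t,V_t)$, stopped at $\sigma$, thus ends at expected distance $o(1)$ from the targets. By Lemma 8(b), the Post instance has a solution. ∎

## References

[1] M. Ben-Or, S. Goldwasser and A. Wigderson, "Completeness theorems for non-cryptographic fault-tolerant distributed computation," *STOC*, 1988.

[2] D. Chaum, C. Crépeau and I. Damgård, "Multiparty unconditionally secure protocols," *STOC*, 1988.

[3] D. Beaver, "Perfect privacy for two-party protocols," *DIMACS Workshop on Distributed Computing and Cryptography*, 1989.

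[4] E. Kushilevitz, "Privacy and communication complexity," *SIAM J. Discrete Math.*, 1992.

[5] D. Dolev, C. Dwork, O. Waarts and M. Yung, "Perfectly secure message transmission," *J. ACM*, 1993.

[6] M. Bläser, A. Jakoby, M. Liśkiewicz and B. Manthey, "Private computation: k-connected versus 1-connected networks," *J. Cryptology*, 2006.

[7] A. Beimel, "On private computation in incomplete networks," *Distributed Computing*, 2007.

[8] V. Narayanan and V. M. Prabhakaran, "Oblivious transfer in incomplete networks," *TCC*, 2018.

[9] D. Data, G. R. Kurri, J. Ravi and V. M. Prabhakaran, "Interactive secure function computation," *IEEE Trans. Inf. Theory*, 2020; arXiv:1812.03838.

[10] H. K. Maji, M. Prabhakaran and M. Rosulek, "Complexity of multi-party computation problems: The case of 2-party symmetric secure function evaluation," *TCC*, 2009.

[11] R. Künzler, J. Müller-Quade and D. Raub, "Secure computability of functions in the IT setting with dishonest majority and applications to long-term security," *TCC*, 2009.

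[12] S. Basu, H. A. Khorasgani, H. K. Maji and H. H. Nguyen, "Geometry of secure two-party computation," *FOCS*, 2022.

[13] S. Basu, H. A. Khorasgani, H. K. Maji and H. H. Nguyen, "Solving polynomial inequalities over spaces of convex sets and applications," arXiv:2608.07794, 2026.

[14] S. K. Jakobsen, "A numbers-on-foreheads game," *MFCS*, 2015.

[15] S. K. Jakobsen, T. B. Sørensen and V. Conitzer, "Timeability of extensive-form games," *ITCS*, 2016; arXiv:1502.03430.

[16] Z. Bar-Yossef, T. S. Jayram, R. Kumar and D. Sivakumar, "An information statistics approach to data stream and communication complexity," *J. Comput. Syst. Sci.*, 2004.

[17] R. J. Aumann and S. Hart, "Bi-convexity and bi-martingales," *Israel J. Math.*, 1986.

[18] B. Kirchheim, *Rigidity and Geometry of Microstructures*, Habilitation thesis, Leipzig, 2003.

[19] J. Matoušek, "On directional convexity," *Discrete Comput. Geom.*, 2001.

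[20] S. Dube, "Undecidable problems in fractal geometry," *Complex Systems*, 1993.

[21] P. Gács and J. Körner, "Common information is far less than mutual information," *Problems of Control and Information Theory*, 1973.

[22] K. Ruohonen, "Reversible machines and Post's correspondence problem for biprefix morphisms," *Elektron. Informationsverarb. Kybernet.*, 1985.

[23] V. Halava and T. Harju, "Undecidability of infinite Post correspondence problem for instances of size 9," *RAIRO Theor. Inform. Appl.*, 2006.
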